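\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Canonicality of Makanin-Razborov Diagrams - A Simpler Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homomorphisms from a f.g.\ group to a free group are described by a Makanin-Razborov diagram, whose construction involves a choice of generators. G.~Berk showed that, in the presence of coefficients, the outcome depends on this choice. We give a short proof of this theorem, using a limit group with six generators and three relations. We also give a counterexample without coefficients.
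\end{abstract}

\section*{Introduction}

The solutions of a finite system of equations over a free group $\FF$ can be read as homomorphisms to $\FF$ from the group which the system presents. When the system has coefficients, one considers only the \emph{restricted} homomorphisms, those that fix the coefficients. Sela \cite{Sela} reduced the study of these homomorphisms to the case of a (restricted) limit group, and organised them in the Makanin-Razborov (MR) diagram. For a freely indecomposable limit group, the first level of the diagram consists of the maximal shortening quotients. These are limits of homomorphisms which are shortest in their orbits under the modular group. Length is measured on a generating set, and the question is whether that set affects the diagram.

Berk \cite{Berk} proved that it does: there is a restricted limit group with two generating sets, such that the strict shortening quotients for one set and those for the other have different abelianizations. The group in \cite{Berk} is obtained by doubling twice, starting from a free group and a word of Ivanov \cite{Ivanov}. Its JSJ decomposition is derived from Heil's classification \cite{Heil}, and its shortest homomorphisms are found by estimating cancellations and solving two asymptotic minimax problems.

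We prove the same theorem with the group
\[
L=\gen{a,b,t,s,x,y \mid [t,[a,b]]=1,\ [s,ta]=1,\ [x,y]=[a,b]},
\]
whose coefficients are $a$ and $b$. For one generating set every strict shortening quotient of $L$ has abelianization $\ZZ^3$, for another it has abelianization $\ZZ^5$, and all the remaining shortening quotients are free of rank $2$ (Proposition \ref{prop:quotients} and Theorem \ref{thm:main}).

The overall plan is Berk's. An extra edge in the JSJ decomposition keeps an exponent $k$ out of the reach of the modular group. A second exponent can be changed freely, and the two generating sets drive it to $0$ and to $k/2$ respectively. The simplification lies in how this plan is carried out. Ivanov's word is replaced by the commutator $[a,b]$, rigidity follows from Serre's fixed point criterion, and the generators are chosen so that the shortest homomorphisms can be read off from a formula for the length. No result of \cite{Berk}, \cite{Heil} or \cite{Ivanov} is used.

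Section \ref{sec:prelim} recalls the definitions and the classical facts that we need. Section \ref{sec:counter} contains the proof of Berk's theorem. Section \ref{sec:free}, which is not needed for that proof, shows that the diagram depends on the generating set also when there are no coefficients. That case is not settled in \cite{Berk}, and as far as we know it is new.

\section{Preliminaries}\label{sec:prelim}

Let $\FF$ be the free group on $a,b$, with word length $\abs{\cdot}$, and put $w=[a,b]=aba^{-1}b^{-1}$. The word $w$ is cyclically reduced and is not a proper power.

\subsubsection*{Limit groups}

A sequence of homomorphisms $h_n:G\to\FF$, with $G$ finitely generated, is \emph{stable} if each element of $G$ is killed either by almost all of them or by only finitely many. The elements of the first kind form the \emph{stable kernel}. Every sequence has a stable subsequence, and the stable kernel does not change on passing to a further subsequence. The group $G$ is a \emph{limit group} if some stable sequence has trivial stable kernel. In a limit group, non-abelian subgroups have trivial centralisers.

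In the \emph{restricted} setting, $G$ contains $\FF$ and all homomorphisms are required to be the identity on $\FF$.

\begin{fact}[\cite{GBaumslag,BBaumslag}, see also {\cite[Section 3]{CG}}]\label{fact:B}
Let $G$ be a (restricted) limit group, and let $c\in G$ be a non-trivial element whose centraliser is $\gen{c}$. Then $G'=\gen{G,s\mid [s,c]=1}$ is a (restricted) limit group. Each non-trivial element of $G'$ survives under the retraction $G'\to G$, $s\mapsto c^n$, for all but finitely many $n\in\ZZ$.
\end{fact}

\subsubsection*{JSJ decompositions and the modular group}

We use the cyclic JSJ decomposition of \cite{RS,Sela}, as formulated in \cite{GL}. Call a splitting of a limit group $G$, or its Bass-Serre tree, \emph{admissible} if the edge groups are cyclic or trivial and all non-cyclic abelian subgroups are elliptic. The second condition is automatic for free splittings, and for splittings whose underlying graph is a tree \cite[Section 2]{Sela}. In the restricted setting $\FF$ must be elliptic as well, and free indecomposability is understood relative to $\FF$.

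A subgroup is \emph{universally elliptic} if it is elliptic in every admissible tree. For freely indecomposable $G$, a \emph{JSJ decomposition} is an admissible splitting with universally elliptic edge groups, whose vertex groups are elliptic in every other such splitting. Its vertex groups are abelian, surface groups, or \emph{rigid} (non-abelian and universally elliptic).

The \emph{modular group} $Mod(G)$ is generated by inner automorphisms, Dehn twists along the edges of the JSJ decomposition and along simple closed curves in its surfaces, and automorphisms of its abelian vertex groups which fix the incident edge groups. A modular automorphism therefore acts on each rigid vertex group as a conjugation. The restricted modular group $RMod(G)$ consists of the modular automorphisms which are the identity on $\FF$.

\begin{fact}[{\cite[I.6.5]{Serre}}]\label{fact:S}
If elements $f_1,\dots,f_n$ of a group acting on a tree are elliptic, and so are the products $f_if_j$ for $i<j$, then $\gen{f_1,\dots,f_n}$ is elliptic.
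\end{fact}

\begin{fact}[{\cite[III.2.6]{MS}, \cite[Section 5]{GL}}]\label{fact:MS}
Let the fundamental group of a once-punctured torus act on a tree with cyclic or trivial edge stabilisers. If the boundary subgroup is elliptic and the whole group is not, then the minimal invariant subtree is, up to subdivision, dual to an essential simple closed curve.
\end{fact}

\subsubsection*{Shortening quotients}

\begin{defn}[\cite{Sela}, in the terminology of \cite{Berk}]
Let $G$ be a freely indecomposable limit group with a finite generating set $\bg$. For $h:G\to\FF$ put $\abs{h}_{\bg}=\max_{e\in\bg}\abs{h(e)}$.
\begin{itemize}
\item $h$ is \emph{$\bg$-shortest} if $\abs{h}_{\bg}\le\abs{\iota\circ h\circ\varphi}_{\bg}$ for all $\iota\in Inn(\FF)$ and $\varphi\in Mod(G)$. In the restricted setting, $\iota=id$ and $\varphi\in RMod(G)$.
\item A \emph{$\bg$-shortening quotient} is a quotient $\eta:G\to Q$ by the stable kernel of a stable sequence of $\bg$-shortest homomorphisms. It is \emph{maximal} if its kernel is minimal among such kernels.
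\item Two shortening quotients $(Q,\eta)$ and $(Q',\eta')$, possibly for different generating sets, are \emph{SQ-isomorphic} if $\eta'\circ\varphi=\sigma\circ\eta$ for some isomorphism $\sigma:Q\to Q'$ and some (restricted) modular automorphism $\varphi$.
\item $(Q,\eta)$ is \emph{strict} if three conditions hold. First, $\eta$ is injective on the subgroup generated by each rigid vertex group and the centralisers of its edge groups, these centralisers being taken after each abelian vertex group is replaced by the direct summand that its edge groups span. Second, each surface group has non-abelian image, and its boundary elements survive. Third, $\eta$ is injective on the subgroup of each abelian vertex group generated by its edge groups.
\end{itemize}
\end{defn}

Two MR diagrams of $G$ are compared up to SQ-isomorphism. To show that they differ, it suffices to find a maximal shortening quotient for one generating set which is SQ-isomorphic to no shortening quotient for the other.

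\subsubsection*{Words in $\FF$}

\begin{fact}[Nielsen \cite{Nielsen}, Mal'cev \cite{Malcev}, see also \cite{BEF}]\label{fact:N}
Every pair $(X,Y)\in\FF^2$ with $[X,Y]=w$ is obtained from $(a,b)$ by finitely many moves $(X,Y)\mapsto(XY^{\pm1},Y)$ and $(X,Y)\mapsto(X,YX^{\pm1})$. In particular, $X$ and $Y$ generate $\FF$.
\end{fact}

\begin{lem}\label{lem:signs}
Let $c,f\in\FF$, with $c$ cyclically reduced. Taking maxima over all choices of signs,
\[
\max\abs{c^{\pm1}f}=\max\abs{fc^{\pm1}}=\abs{c}+\abs{f},\qquad
\max\abs{c^{\pm1}fc^{\pm1}}=2\abs{c}+\abs{f}.
\]
\end{lem}

\begin{proof}
If $c\ne1$, then $c$ and $c^{-1}$ end in different letters, so at least one of them does not cancel against the beginning of $f$. The same holds on the other side. For the last formula, apply the first two in turn.
\end{proof}

\section{Counterexample with coefficients}\label{sec:counter}

Throughout this section we work in the restricted setting. Let
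\[
E=\gen{a,b,\tau\mid[\tau,w]=1},
\]
and let $\rho_n:E\to\FF$ be the retraction $\tau\mapsto w^n$. Let $M<E$ be the subgroup of index $2$ in which $\tau$ has even exponent sum. Reidemeister-Schreier rewriting with the transversal $\{1,\tau\}$ gives
\[
M=\gen{a,b,t,x,y\mid[t,w]=1,\ [x,y]=w},\qquad t=\tau^2,\quad x=\tau a\tau^{-1},\quad y=\tau b\tau^{-1}.
\]
Put $z=ta$. The group of the introduction is $L=\gen{M,s\mid[s,z]=1}$. Its presentation exhibits a splitting
\begin{equation}\label{eq:JSJ}
L=S*_{\gen{w}}R*_{\gen{z}}A,
\end{equation}
where $S=\gen{x,y}$ is the group of a once-punctured torus with boundary $w$, $R=\gen{a,b,t}\cong E$, and $A=\gen{z,s}\cong\ZZ^2$.

\begin{lem}\label{lem:limit}
The centraliser of $z$ in $M$ is $\gen{z}$, and $L$ is a restricted limit group.
\end{lem}

\begin{proof}
By Fact \ref{fact:B}, $E$ is a restricted limit group, and hence so is $M$. Let $c\in M$ commute with $z$. The element $\rho_n(z)=w^{2n}a$ has exponent sum $1$ in $a$, so it is not a proper power, and $\rho_n(c)=\rho_n(z)^j$ for some $j$. Here $j$ is the exponent sum of $a$ in $c\in E$, which does not depend on $n$. Thus every $\rho_n$ kills $cz^{-j}$, and $c=z^j$. Now apply Fact \ref{fact:B} to $M$ and $z$.
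\end{proof}

\begin{lem}\label{lem:JSJ}
$L$ is freely indecomposable relative to $\FF$, and \eqref{eq:JSJ} is its JSJ decomposition, with $R$ rigid. A shortening quotient $(Q,\eta)$ of $L$ is strict iff $\eta$ is injective on $R$.
\end{lem}

\begin{proof}
Let $T$ be an admissible tree. The elements $w,a,wa$ lie in $\FF$, the elements $t,wt$ lie in $\gen{w,t}\cong\ZZ^2$, and $ta$ lies in $A$, so all six are elliptic. By Fact \ref{fact:S}, $\gen{w,t,a}$ fixes a vertex. The non-abelian group $\gen{w,a}$ fixes no edge, so this is the vertex fixed by $\FF$. Hence $R$ is elliptic. Thus $R$, $A$ and both edge groups of \eqref{eq:JSJ} are universally elliptic.

If $S$ is not elliptic in $T$, then by Fact \ref{fact:MS} an essential simple closed curve in the punctured torus fixes an edge of $T$. That curve is hyperbolic in the admissible splitting obtained by refining \eqref{eq:JSJ} along a curve which crosses it. So $S$ is elliptic whenever the edge groups of $T$ are universally elliptic. If they are trivial, then $S$, $R$ and $A$ fix the same vertex, since $w$ and $z$ fix only one vertex each. This proves the first sentence.

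The centralisers of $w$ and $z$ in $M$ lie in $R$: the first because $\gen{w}$ is malnormal in $S$, the second by Lemma \ref{lem:limit}. So the first condition for strictness says that $\eta$ is injective on $R$. It implies the other two, as $w=[x,y]$ and $z$ belong to $R$.
\end{proof}

A restricted homomorphism $h:L\to\FF$ sends $t$ into the centraliser $\gen{w}$ of $w$. Let $H_k$ be the set of those with $h(t)=w^k$. Since $w^ka$ is not a proper power, an element of $H_k$ amounts to an arbitrary choice of
\[
h(s)\in\gen{w^ka}\qquad\text{and}\qquad h(x),h(y)\in\FF\ \text{ with }\ [h(x),h(y)]=w.
\]

\begin{lem}\label{lem:orbits}
The orbits of $RMod(L)$ on the restricted homomorphisms are the sets $H_k$, $k\in\ZZ$.
\end{lem}

\begin{proof}
An element of $RMod(L)$ acts on $R$ as conjugation by an element which centralises $\FF$. It is therefore the identity on $R$, and preserves each $H_k$. On the other hand, $RMod(L)$ contains the three twists $s\mapsto sz$, $x\mapsto xy$ and $y\mapsto yx$, each of which fixes the remaining generators. By Fact \ref{fact:N}, these generate a group which is transitive on $H_k$.
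\end{proof}

So a homomorphism is shortest iff it has minimal length in its $H_k$. Consider the two generating sets
\begin{align*}
\bg&=(a,\ b,\ t,\ t^{\pm1}s,\ \ t^{\pm1}x,\ \ t^{\pm1}y),\\
\bu&=(a,\ b,\ t,\ t^{\pm1}s,\ \ x,\ t^{-1}x,\ xt,\ t^{-1}xt,\ \ y,\ t^{-1}y,\ yt,\ t^{-1}yt).
\end{align*}

\begin{lem}\label{lem:short}
Let $h\in H_k$. Write $k=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $X=w^{-m}h(x)w^m$ and $Y=w^{-m}h(y)w^m$.
\begin{enumerate}
\item If $h$ is $\bg$-shortest, then $h(x)=a$, $h(y)=b$ and $\abs{h(s)}\le1$.
\item If $h$ is $\bu$-shortest, then $h(s)$, $X$ and $Y$ have length at most $17$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:signs},
\[
\abs{h}_{\bg}=4\abs{k}+\max\{\abs{h(s)},\abs{h(x)},\abs{h(y)}\}.
\]
The last maximum equals $1$ for the element of $H_k$ which sends $(s,x,y)$ to $(1,a,b)$. So if $h$ is $\bg$-shortest, then $\abs{h(s)}\le1$ and $h(x),h(y)$ are single letters. Their commutator is $w$, so they are $a$ and $b$.

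The images of $x,\ t^{-1}x,\ xt,\ t^{-1}xt$ under $h$ are
\[
w^{m}Xw^{-m},\qquad w^{-m-\varepsilon}Xw^{-m},\qquad w^{m}Xw^{m+\varepsilon},\qquad w^{-m-\varepsilon}Xw^{m+\varepsilon}.
\]
Up to one factor $w^{\pm1}$ on each side, these are the four words $w^{\pm m}Xw^{\pm m}$. The same holds for $y$ and $Y$. By Lemma \ref{lem:signs} again, $\abs{h}_{\bu}$ differs by at most $8$ from
\[
8\abs{m}+\max\{\abs{h(s)},\abs{X},\abs{Y}\}.
\]
The last maximum equals $1$ for the element of $H_k$ with $(h(s),X,Y)=(1,a,b)$. So it is at most $1+8+8$ if $h$ is $\bu$-shortest.
\end{proof}

\begin{prop}\label{prop:quotients}
Let $(Q,\eta)$ be a restricted shortening quotient of $L$ with respect to $\bg$ or $\bu$.
\begin{enumerate}
\item If it is not strict, then $Q\cong\FF$.
\item If it is a strict $\bg$-shortening quotient, then $Q\cong E$.
\item If it is a strict $\bu$-shortening quotient, then $Q\cong M$.
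\end{enumerate}
For each of the two generating sets there is a strict maximal shortening quotient.
\end{prop}

\begin{proof}
Let $h_n\in H_{k_n}$ be a stable sequence of shortest homomorphisms which defines $(Q,\eta)$. After passing to a subsequence, either $k_n$ is constant or $\abs{k_n}\to\infty$.

Suppose that $k_n=k$ is constant. As $H_k$ contains only finitely many shortest elements, we may assume that $h_n$ is constant. Then $Q\cong\FF$, and $\eta$ kills $tw^{-k}\in R$, so it is not strict.

Suppose that $\abs{k_n}\to\infty$. By Fact \ref{fact:B}, $\eta$ is injective on $R$, so it is strict. Non-trivial powers of $w^{k_n}a$ have length at least $4\abs{k_n}-1$, so Lemma \ref{lem:short} gives $h_n(s)=1$ for large $n$.

In the case of $\bg$ we also have $h_n(x)=a$ and $h_n(y)=b$. Hence $Q=\eta(R)\cong E$, and $\eta$ is the retraction onto $R$ which sends $(s,x,y)$ to $(1,a,b)$.

In the case of $\bu$, write $k_n=2m_n+\varepsilon_n$. By Lemma \ref{lem:short} we may assume that the data $\varepsilon,X,Y$ of $h_n$ do not depend on $n$. Note that $[X,Y]=w$. Then $h_n=\rho_{m_n}\circ\psi$, where $\psi:L\to E$ is the identity on $\FF$ and
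\[
\psi(t)=\tau^2w^{\varepsilon},\qquad\psi(s)=1,\qquad\psi(x)=\tau X\tau^{-1},\qquad\psi(y)=\tau Y\tau^{-1}.
\]
Since $\abs{m_n}\to\infty$, Fact \ref{fact:B} gives $\ker\eta=\ker\psi$. Since $X$ and $Y$ generate $\FF$, we get
\[
Q\cong\psi(L)=\gen{\FF,\ \tau^2,\ \tau\FF\tau^{-1}}=M.
\]

Finally, fix one of the generating sets. Strict shortening quotients exist: choose a shortest element in each $H_n$, $n\in\mathbb{N}$, and pass to a stable subsequence. We have just seen that they have only finitely many possible kernels. One whose kernel is minimal among these is a maximal shortening quotient, because a shortening quotient with a smaller kernel would be injective on $R$, and so strict as well.
\end{proof}

The presentations of $\FF$, $E$ and $M$ show that their abelianizations are $\ZZ^2$, $\ZZ^3$ and $\ZZ^5$. Berk's theorem follows at once.

\begin{thm}\label{thm:main}
The restricted limit group $L$ has strict maximal restricted shortening quotients with respect to both $\bg$ and $\bu$. Every strict restricted $\bg$-shortening quotient has abelianization $\ZZ^3$, and every strict restricted $\bu$-shortening quotient has abelianization $\ZZ^5$. A strict restricted shortening quotient for either generating set is not isomorphic, even as an abstract group, to any restricted shortening quotient for the other. In particular, the restricted MR diagram of $L$ depends on the generating set. \qed
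\end{thm}

\section{Counterexample without coefficients}\label{sec:free}

In this section homomorphisms are not restricted. We use one more classical result: a non-trivial commutator in a free group is not a proper power \cite{Schutz}. Put $v=[a^2,b^2]$ and
\begin{equation}\label{eq:G}
G=\gen{a,b,r,s\mid[r,w]=[s,v]=1}=\gen{w,r}*_{\gen{w}}\FF*_{\gen{v}}\gen{v,s}.
\end{equation}
The word $v$ is not a proper power and is not conjugate into $\gen{w}$, so its centraliser in $\gen{\FF,r}$ is $\gen{v}$. Two applications of Fact \ref{fact:B} show that $G$ is a limit group.

\begin{lem}\label{lem:JSJG}
$G$ is freely indecomposable, and \eqref{eq:G} is its JSJ decomposition, with $\FF$ rigid. A shortening quotient of $G$ is strict iff it is injective on $\FF$.
\end{lem}

\begin{proof}
In an admissible tree the two abelian vertex groups are elliptic, and hence so are $w$ and $v$. View $\FF$ as the group of the punctured torus $(\mathbb{R}^2\setminus\ZZ^2)/\ZZ^2$. If $\FF$ is not elliptic, then by Fact \ref{fact:MS} the loop $v$ can be homotoped off an essential simple closed curve. Up to isotopy, this curve lifts to a family of parallel lines, and the punctures between two consecutive lines are collinear. But $v$ lifts to a closed loop which winds around the four corners of a unit square, so the lift cannot be homotoped into such a strip. Thus all three vertex groups are universally elliptic. In a free splitting they fix the same vertex, since $w$ and $v$ fix only one vertex each. The last statement is now immediate from the definition of strictness.
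\end{proof}

\begin{thm}\label{thm:free}
Let $\bg=(a,b,ar^{\pm1},br^{\pm1},as^{\pm1},bs^{\pm1})$ and $\bu=(a,b,r,s)$. The only strict $\bg$-shortening quotient of $G$ is free of rank $2$, whereas some strict maximal $\bu$-shortening quotient contains $\ZZ^2$. The latter is SQ-isomorphic to no $\bg$-shortening quotient, so the MR diagram of $G$ depends on the generating set.
\end{thm}

\begin{proof}
We first note that $\max\abs{fe^{\pm1}}>\abs{f}$ for all $e,f\in\FF$ with $e\ne1$. Indeed, write $e$ as a reduced word $dcd^{-1}$ with $c$ cyclically reduced. For one choice of sign there is no cancellation in $(fd)\cdot c^{\pm1}\cdot d^{-1}$, and then $\abs{fe^{\pm1}}=\abs{fd}+\abs{c}+\abs{d}>\abs{f}$.

Let $h:G\to\FF$ be $\bg$-shortest, with $h(w)\ne1$. Then $h(w)$ and $h(v)$ are non-trivial commutators, so $h(r)\in\gen{h(w)}$ and $h(s)\in\gen{h(v)}$. Using the twists $r\mapsto rw$ and $s\mapsto sv$, we find in the orbit of $h$ a homomorphism which agrees with $h$ on $\FF$ and kills $r$ and $s$. Its $\bg$-length is $\max\{\abs{h(a)},\abs{h(b)}\}$. By the previous paragraph, $\abs{h}_{\bg}$ is strictly larger unless $h(r)=h(s)=1$. So a strict $\bg$-shortening quotient kills $r$ and $s$, and is the retraction onto $\FF$. (This retraction does occur, as it has $\bg$-length $1$ and no non-trivial homomorphism is shorter.)

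Now define $h_n:G\to\FF$, for $n\ge1$, by
\[
h_n(a)=a,\qquad h_n(b)=ba^{4n},\qquad h_n(r)=w^n,\qquad h_n(s)=1.
\]
This is a homomorphism because $h_n(w)=w$, and $\abs{h_n}_{\bu}=4n+1$. Modular automorphisms send $b$ to a conjugate of itself, and every conjugate of $ba^{4n}$ has length at least $4n+1$. So $h_n$ is $\bu$-shortest. Each $h_n$ is injective on $\FF$, and $h_n(w^ir^j)=w^{i+nj}$. A stable subsequence therefore defines a $\bu$-shortening quotient which is injective on $\FF$ and on $\gen{w,r}\cong\ZZ^2$. Every shortening quotient factors through a maximal one \cite[Section 5]{Sela}, and this maximal one is also injective on both subgroups. It is strict and contains $\ZZ^2$. Since SQ-isomorphisms preserve injectivity on $\FF$, it is SQ-isomorphic to no $\bg$-shortening quotient.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBaumslag} B. Baumslag, \emph{Residually free groups}, Proc. London Math. Soc. (3) 17 (1967), 402--418.

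\bibitem{GBaumslag} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962), 423--438.

\bibitem{Berk} G. Berk, \emph{Canonicality of Makanin--Razborov diagrams -- counterexample}, Ann. Inst. Fourier 70 (2020), 2027--2047; arXiv:1802.02431.

\bibitem{BEF} R. G. Burns, C. C. Edmunds and I. H. Farouqi, \emph{On commutator equalities and stabilizers in free groups}, Canad. Math. Bull. 19 (1976), 263--267.

\bibitem{CG} C. Champetier and V. Guirardel, \emph{Limit groups as limits of free groups}, Israel J. Math. 146 (2005), 1--75.

\bibitem{GL} V. Guirardel and G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem{Heil} S. Heil, \emph{JSJ decompositions of doubles of free groups}, arXiv:1611.01424.

\bibitem{Ivanov} S. V. Ivanov, \emph{On certain elements of free groups}, J. Algebra 204 (1998), 394--405.

\bibitem{Malcev} A. I. Mal'cev, \emph{On the equation $zxyx^{-1}y^{-1}z^{-1}=aba^{-1}b^{-1}$ in a free group}, Algebra i Logika Sem. 1 (1962), no. 5, 45--50.

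\bibitem{MS} J. W. Morgan and P. B. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984), 401--476.

\bibitem{Nielsen} J. Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. 78 (1917), 385--397.

\bibitem{RS} E. Rips and Z. Sela, \emph{Cyclic splittings of finitely presented groups and the canonical JSJ decomposition}, Ann. of Math. 146 (1997), 53--109.

\bibitem{Schutz} M.-P. Sch\"utzenberger, \emph{Sur l'\'equation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre}, C. R. Acad. Sci. Paris 248 (1959), 2435--2436.

\bibitem{Sela} Z. Sela, \emph{Diophantine geometry over groups I: Makanin-Razborov diagrams}, Publ. Math. IH\'ES 93 (2001), 31--105.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
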